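\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\labelenumi}{\roman{enumi})}

\begin{document}

{\noindent\Large\bf Fundamental groups of Weierstrass moduli stacks\\[2mm]
from real line arrangements}\\[5mm]
{\noindent Claude. Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of L\"onne's presentations for the fundamental groups
of the space and of the moduli stack of smooth Weierstrass fibrations over
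$\PP^n$, in all dimensions and degrees. The original proof depends on the
braid monodromy of Brieskorn--Pham singularities. Ours obtains the
corresponding relations directly from the double points of a real line
arrangement. The relations at infinity are read off from one equation in
one variable.
\end{abstract}

\section{Introduction}

Fix $n\geq0$ and $d\geq1$, and put $m=3d$. We study the hypersurfaces in the
total space of $\cO_{\PP^n}(d)$ cut out by the polynomials
\[
F\;=\;y^3+p_1y^2+p_2y+p_3,\qquad p_k\in\CC[x_0,\dots,x_n]_{kd}.
\]
These polynomials are homogeneous of degree $m$ if $y$ has weight $d$, and
they form an affine space $V_n$. The hypersurface is smooth precisely when the
origin is the only critical point of $F$. We write $U_n$ for the set of such
$F$ and $D_n=V_n-U_n$ for the discriminant.

Dolgachev and Libgober \cite{dl} asked for the fundamental groups of
discriminant complements in general. The model for an answer is the case of
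points on a line. Let $B_m$ be the braid group, with Artin generators
$\s_1,\dots,\s_{m-1}$.

\begin{thm}[Zariski \cite{z}, Fadell and Van Buskirk \cite{fvb}]\label{sphere}
The space of reduced divisors of degree $m$ on $\PP^1$ has as fundamental
group the quotient of $B_m$ by the relation
$\s_1\cdots\s_{m-1}\s_{m-1}\cdots\s_1=1$.
\end{thm}

L\"onne \cite{weier} found the answer for $U_n$. To state it, let
\[
I_n=\{1,2\}\times\{1,\dots,m-1\}^n,\qquad \mu=|I_n|=2(m-1)^n.
\]
Write $i\prec j$ if $i=(i_0,\dots,i_n)$ is lexicographically \emph{larger}
than $j$. The graph $\Gamma_n$ has vertex set $I_n$, and distinct vertices
$i,j$ are adjacent if $i-j$ or $j-i$ lies in $\{0,1\}^{n+1}$. Products over
subsets of $I_n$ are taken in increasing order for $\prec$. Define the words
\[
\delta_0=\prod_{i\in I_n}t_i,\qquad
\delta_\kappa=\prod_{j=1}^{m-1}\ \prod_{i:\ i_\kappa=j}t_i
\quad(1\leq\kappa\leq n).
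\]

\begin{thm}[L\"onne]\label{complement}
The group $\pi_1(U_n)$ has a presentation with generators $t_i$, $i\in I_n$,
and relations
\begin{enumerate}
\item $t_it_j=t_jt_i$ if $i,j$ are not adjacent,
\item $t_it_jt_i=t_jt_it_j$ if $i,j$ are adjacent,
\item $t_it_jt_kt_i=t_jt_kt_it_j$ if $i\prec j\prec k$ are pairwise adjacent,
\item $t_i\,(t_i^{-1}\delta_0)^{m-1}=(t_i^{-1}\delta_0)^{m-1}\,t_i$ for all
$i$, if $n\geq1$.
\end{enumerate}
\end{thm}

Now let $d$ be even, and let $U_n'\subset U_n$ be given by $p_1=0$. Its points
define the smooth Weierstrass fibrations
$y_0y_2^2=y^3+p_2y_0^2y+p_3y_0^3$ over $\PP^n$. An element $(\lambda,A)$ of
$\CC^*\times\GL_{n+1}$ sends $(p_2,p_3)$ to
$(\lambda^4p_2\circ A,\lambda^6p_3\circ A)$. The elements
$(\lambda^{-d/2},\lambda\cdot\mathrm{id})$ act trivially, and we denote the
quotient group by $\cG$. As in \cite{weier}, the moduli stack is
$\cM_{n,d}=[U_n'/\cG]$.

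\begin{thm}[L\"onne]\label{moduli}
The orbifold fundamental group of $\cM_{n,d}$ has a presentation with
generators $t_i$, $i\in I_n$, relations i)--iv), and the further relations
\begin{enumerate}
\setcounter{enumi}{4}
\item $\delta_0^6\delta_1^6\cdots\delta_n^6=1$,
\item $\delta_0^{3d}=1$.
\end{enumerate}
\end{thm}

These are the two Main Theorems of \cite[\S7]{weier}. See also \cite{miranda}
for the case $n=1$ and \cite{pdisc} for projective hypersurfaces. The proof in
\cite{weier} imports relations i)--iii) from the habilitation thesis
\cite{habil}, where the braid monodromy of Brieskorn--Pham singularities is
computed over several chapters. It also needs degree formulas for the
discriminant and bifurcation polynomials, and a study of the positive
solutions of a system of $n+1$ equations.

The proof below uses none of these. We first reduce to sums of polynomials in
one variable (section \ref{zariski}). When one more variable is added, the
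critical values move on real lines $z=a_i+sb_j$. The crossings of these lines
amount to a single rule: disjoint chords of two interlaced polygons commute.
Relations i)--iii) follow from this rule by a short induction (section
\ref{sums}). For iv) we use a family whose critical points are governed by one
equation in one unknown (section \ref{asymptotes}).

Several ideas are L\"onne's. From \cite{weier} we keep the projection along
the constant term, the comparison with a section having only nodes and cusps,
and the device of following an extremal critical value to infinity and moving
the result around by roots of unity. Section \ref{quotient} is essentially his
argument. Induction on the number of variables is also the plan of
\cite{habil}, and nested path systems for sums go back to Gabrielov \cite{ga}
and to Hefez and Lazzeri \cite{hl}. Real arrangements are treated as by
Randell \cite{ra}. Lemmas \ref{nori} and \ref{fill} are instances of general
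results of Nori \cite[Lemma 1.5]{no} and Shimada \cite{sh}, and we prove both.
Beyond textbook material we quote only theorem \ref{sphere} and the two facts
on polynomials in one variable and on braids stated in section \ref{onevar}.

\section{The critical values}\label{values}

This section fixes notation and collects the general position statements we
need. We identify $F\in V_n$ with $f=F|_{x_0=1}$ and put
\[
\tau\cdot f=F|_{x_0=\tau},\qquad f^\infty=F|_{x_0=0}.
\]
Thus $\tau\cdot f=\tau^mf(\tau^{-d}y,\tau^{-1}x)$ for $\tau\neq0$, and we use
this notation for every polynomial of weighted degree at most $m$. We regard
$f^\infty$ as an element of $V_{n-1}$, with $x_n$ in the role of $x_0$. Put
$U_{-1}=\{y^3\}$ and
\[
T_n=\{f\in V_n\mid f^\infty\in U_{n-1}\}.
\]
Let $P_r$ be the space of polynomials $x^r+c_2x^{r-2}+\dots+c_r$. Then $T_n$
contains the affine space
\[
S_n=\{\,g_0(y)+g_1(x_1)+\dots+g_n(x_n)\mid g_0\in P_3,\ g_1,\dots,g_n\in P_m\}.
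\]
The index $n$ is omitted when it is fixed.

For $f\in T$ the partial derivatives of $f^\infty$ form a regular sequence.
So the Jacobian algebras of the $f\in T$ form a vector bundle of rank $\mu$.
Let $Z(f)$ be the multiset of eigenvalues of multiplication by $-f$. Its
elements are the negatives of the critical values, and we call them the
\emph{values} of $f$. We have $f+z\in D$ if and only if $z\in Z(f)$. Moreover
\[
Z(\tau\cdot f)=\tau^mZ(f),\qquad Z(f+g)=Z(f)+Z(g),
\]
the latter for $f,g$ in disjoint variables. Let $\Delta(f)$ be the product of
the squared differences of the values. It is a regular function on $T$. A
star, as in $T^*$, $S^*$, $P_m^*$, denotes the subset on which the values are
distinct.

\begin{lemma}\label{general}
\begin{enumerate}
\item $D_n$ is an irreducible hypersurface.
\item If $f\in T$, then $f+\ell\in T^*$ for a general linear form $\ell$ in
$y,x_1,\dots,x_n$.
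\item The $f\in S$ with a value of multiplicity at least three form a subset
of codimension at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
i) A critical point of $F$ other than the origin has $x\neq0$. The connected
group of substitutions $x\mapsto Ax$, $y\mapsto y+p(x)$ is transitive on points
with $x\neq0$, and the $F$ which are critical at a given point form an affine
space. Hence the closed set $D$ is irreducible. It meets $T$ in the
hypersurface $0\in Z(f)$.

ii) By Sard's theorem we may assume that all critical points are
nondegenerate. The difference of the critical values at $p\neq p'$ has
derivative $\ell(p)-\ell(p')$ in the direction $\ell$, and this is nonzero for
general $\ell$.

iii) The values of $\sum g_k$ are the sums $\sum_kb_{k,i_k}$, where the
$b_{k,j}$ are the values of $g_k$. These sums are distinct linear forms in the
$b_{k,j}$ with coefficients $0$ and $1$. No three vertices of a cube are
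collinear, so equating three of the forms imposes two independent conditions.
Finally $g_k\mapsto Z(g_k)$ is a finite map between spaces of equal dimension,
see section \ref{onevar}.
\end{proof}

\begin{lemma}\label{double}
Let $e$ be a value of multiplicity two of $f\in T$. Near $f$, the squared
difference of the two values close to $e$ equals $\phi_e^{k_e}$, where
$k_e\in\{2,3\}$, the function $\phi_e$ is holomorphic, and
$d\phi_e(\ell)\neq0$ at $f$ for a general linear form $\ell$.
\end{lemma}

\begin{proof}
If $e$ comes from two nondegenerate critical points, let $\phi_e$ be the
difference of their values and argue as above. Otherwise $e$ comes from one
point of type $A_2$. In local coordinates depending on the parameters, the
nearby polynomials read $\xi^3+\phi\,\xi+c+\sum\eta_k^2$, and the squared
difference is a constant multiple of $\phi^3$. The class of $\ell$ in the local
algebra $\CC[\xi]/(\xi^2)$ is $dc(\ell)+d\phi(\ell)\xi$. Constants and linear
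forms span this algebra, so $d\phi(\ell)\neq0$ for general $\ell$.
\end{proof}

\section{Zariski arguments}\label{zariski}

Here we reduce the problem to a computation in $S$ and a computation near the
divisor $U-T$. A \emph{meridian} of a divisor follows a path, its \emph{tail},
runs positively around a small disc transversal to the divisor at a smooth
point, and returns. Paths are composed from left to right. Recall that
restoring a divisor to a connected complex manifold divides the fundamental
group by the normal closure of the meridians.

\paragraph{Base points.}
For $f\in T$ let $\Pi_f=\pi_1(\CC-Z(f))$, based at a real number exceeding the
moduli of all values. Such base points can be chosen continuously in $f$, and
we use them to lift paths from $T$ to $T-D$. Since $S$ is contractible, the map
$z\mapsto f+z$ gives for every $f\in S$ a well defined homomorphism
\[
\Pi_f\longrightarrow G_n:=\pi_1(S_n-D_n,\ y^3+x_1^m+\dots+x_n^m+1).
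\]
A loop in $T^*$ at $f$ braids the values and thereby acts on $\Pi_f$. We say
that it \emph{preserves} a homomorphism $\rho$ defined on $\Pi_f$ if this
action leaves $\rho$ unchanged.

\begin{lemma}\label{vk}
Let $Y$ be $S$ or $T$, and let $f\in Y^*$. Then $\Pi_f$ maps onto the kernel of
$\pi_1(Y-D)\to\pi_1(Y)$. A homomorphism on $\Pi_f$ factors through this kernel
if and only if it is preserved by $K_Y=\ker(\pi_1(Y^*)\to\pi_1(Y))$.
\end{lemma}

\begin{proof}
The space of pairs $(f',z)$ with $f'\in Y$ and $z\notin Z(f')$ is isomorphic to
$(Y-D)\times\CC$. Over $Y^*$ it is a bundle with a section given by the base
points, so this part has group $\Pi_f\rtimes\pi_1(Y^*)$. The section extends
over $Y$. Restoring the part over $Y-Y^*$ therefore divides by the normal
closure of $K_Y$. The result is $(\Pi_f/N)\rtimes\pi_1(Y)$, where $N$ is
normally generated by the $t^{-1}\beta(t)$ with $t\in\Pi_f$, $\beta\in K_Y$.
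\end{proof}

The same statement and proof apply to $Y=P_m$.

\begin{lemma}\label{nori}
Let $Y$ be a smooth connected variety and $E\subset Y\times\CC$ a hypersurface
with no component of the form $Y'\times\CC$. Then the fundamental group of a
general fibre of $Y\times\CC-E\to Y$ maps onto the kernel of
$\pi_1(Y\times\CC-E)\to\pi_1(Y)$.
\end{lemma}

\begin{proof}
The projection is a bundle with connected fibres off a proper closed subset
$B\subset Y$. Represent an element of the kernel by a loop over $Y-B$. Its
projection is a product of meridians of $B$ and their inverses. These lift to
meridians of $B\times\CC$ at points outside $E$, which are trivial in
$Y\times\CC-E$. After division by the lifts the loop can be moved into a fibre.
\end{proof}

\begin{prop}\label{reduce}
The inclusion $S_n\subset T_n$ and the map $f\mapsto f^\infty$ give an exact
sequence
\[
1\to G_n\to\pi_1(T_n-D_n)\to\pi_1(U_{n-1})\to1.
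\]
\end{prop}

\begin{proof}
The space $T$ is the product of $U_{n-1}$ with an affine space. The maps
$\rho:\Pi_f\to G_n$, $f\in S^*$, are compatible with transport in $S^*$. By
lemma \ref{vk} it suffices to show that $K_T$ preserves $\rho$.

\emph{Small loops.} Let $f_1\in S$ have no value of multiplicity three or
more. Consider loops in $T^*$ close to $f_1$ and based in $S^*$. By lemma
\ref{double} their braids are products of powers of the braids
$\beta_e^{k_e}$, where $\beta_e$ is the half twist of the two values near a
double value $e$. For general $\ell$ the circle
$f_1+\eps\exp(\sqrt{-1}\,\theta)\ell$ lies in $S^*$, so its braid
$\prod_e\beta_e^{k_e}$ preserves $\rho$. The factors act on disjoint pairs in a
suitable free basis. Hence each factor preserves $\rho$, and so do all the
loops considered.

\emph{Small loops generate.} Choose $\ell$ with
$y^3+\sum_{k\geq1}x_k^m+\ell\in T^*$ and put $M=m\mu(\mu-1)$. For $f\in T$,
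\[
\Delta(f+\tau\cdot\ell)=\tau^M\Delta(\tau^{-1}\cdot f+\ell)
=\Delta(f^\infty+\ell)\,\tau^M+\text{lower powers of }\tau.
\]
Let $E\subset T\times\CC$ be the zero set of this polynomial. If
$Y'\times\CC$ were a component of $E$, then $Y'$ would be a component of
$\{\Delta(f^\infty+\ell)=0\}$. So $Y'$ would be stable under adding linear
forms and disjoint from $T^*$, contrary to lemma \ref{general}\,ii). Thus lemma
\ref{nori} applies. The map $(f,\tau)\mapsto(f+\tau\cdot\ell,\tau)$ identifies
$T\times\CC-E$ with $T^*\times\CC$. We conclude that $K_T$ is generated by
loops on the curve $\tau\mapsto f'+\tau\cdot\ell$, for general $f'\in T$.

By lemma \ref{general}\,iii) there is an $f\in S$ such that all values on the
curve $f+\tau\cdot\ell$ have multiplicity at most two. Take $f'$ close to $f$.
As the coefficient of $\tau^M$ is nonzero for $f$, all zeros of
$\Delta(f'+\tau\cdot\ell)$ are close to zeros of $\Delta(f+\tau\cdot\ell)$. So
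$K_T$ is generated by small loops as above, joined to the base point by paths
in $S^*$ along the curve of $f$.
\end{proof}

The next lemma will take us from $T-D$ to $U$. Its proof resembles Simon's
homological treatment of Wirtinger presentations \cite{si}.

\begin{lemma}\label{fill}
Let $n\geq1$. Suppose that $\alpha_r\in\pi_1(T_n-D_n)$ are meridians of
$U_n-T_n$ whose images generate $\pi_1(U_{n-1})$. Then $\pi_1(U_n)=G_n/N$,
where $N$ is the normal closure in $G_n$ of the commutators $[\alpha_r,g]$,
$g\in G_n$.
\end{lemma}

\begin{proof}
Write $V_n=V_{n-1}\times W$. The divisor $U_n-T_n$ is Zariski open in
$D_{n-1}\times W$. It is therefore irreducible, and all its meridians are
conjugate.

The subgroup $N$ is normalised by the $\alpha_r$. The group
$\pi_1(T_n-D_n)/N$ is generated by two subgroups which commute with each other,
namely $\bar G=G_n/N$ and $L=\langle\alpha_r\rangle$. So $L$ is normal, and
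$\pi_1(U_n)=\bar G/C$ with $C=\bar G\cap L$. We must show that $C=1$.

The group $L$ is a central extension of $\pi_1(U_{n-1})$ by $C$. The five term
sequence and Hopf's theorem give an exact sequence
\[
H_2(U_{n-1})\to C\to H_1(L)\to H_1(U_{n-1})=\ZZ.
\]
Its first map sends a torus to the commutator of lifts of its two generating
loops. The $\alpha_r$ are conjugate in $L$, so the last map is an isomorphism
and the first is onto.

Removing the singular locus of $D_{n-1}$ from $V_{n-1}$ leaves a space with
$H_2=0$, since that locus has real codimension at least four. By the Thom
isomorphism, $H_2(U_{n-1})$ is thus generated by tubes around loops in the
smooth locus $D_{n-1}^{\rm sm}$. Up to homotopy these loops lift to $U_n$,
which meets $D_{n-1}^{\rm sm}\times W$ in a dense Zariski open set. So each
tube lifts to a torus in $T_n-D_n$. Its generating loops give a meridian
$\alpha\in L$ and an element $gl$ with $g\in\bar G$, $l\in L$. The image of the
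tube in $C$ is $[\alpha,l]=[\alpha,gl]=1$.
\end{proof}

\section{Brieskorn--Pham sums}\label{sums}

In this section we show that $G_n$ is presented by i)--iii).

\paragraph{Definition.}
If the values of $f$ are real and distinct, the \emph{standard basis} of
$\Pi_f$ consists of the meridians with tails in the upper half plane. Their
product from left to right is a large positive circle. If a simple real value
has larger real part than all others, its meridian with tail along the real
axis is the \emph{ray meridian} of $f$.

\subsection{One variable}\label{onevar}

Here $m\geq3$ is arbitrary. We use two classical facts.

First, the map $Z:P_m\to\operatorname{Sym}^{m-1}\CC$ is finite, and it is an
unramified covering over the configurations of distinct points \cite{lo}.

Second, for $1\leq p<q\leq m$ let
$\s_{p,q}=\s_{q,p}=(\s_{q-1}\cdots\s_{p+1})\s_p(\s_{q-1}\cdots\s_{p+1})^{-1}$.
We picture $\s_{p,q}$ as a chord of an $m$-gon, so that $\s_j=\s_{j,j+1}$ is a
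side. With $c=\s_{m-1}\cdots\s_1$ one has \cite{bkl}
\begin{align}
\s_{q,r}\s_{p,q}&=\s_{p,r}\s_{q,r}=\s_{p,q}\s_{p,r}&&(p<q<r),\label{band}\\
c^{-1}\s_{p,q}\,c&=\s_{p+1,q+1}&&(\text{indices mod }m).\label{rot}
\end{align}

The polynomials in $P_m$ with distinct roots have fundamental group $B_m$. At
the base point $x^m+1$ we take for $\s_j$ the half twist of the two roots with
arguments $2\pi(j-1)/m\pm\pi/m$.

\begin{lemma}\label{chain}
The ray meridian of $x^m-mx$ maps to $\s_1$. There is a $g\in P_m$ with real
values $b_1>\dots>b_{m-1}$ whose standard generator at $b_j$ maps to $\s_j$.
\end{lemma}

\begin{proof}
For real $z>m-1$ no root of $x^m-mx+z$ has argument in $(2\pi/m)\ZZ$. So each
of the $m$ sectors contains one root. As $z$ decreases to $m-1$, the two roots
next to the positive axis meet at $x=1$. This proves the first claim.

The values of $x^m-mx$ have modulus $m-1$ and arguments
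$\theta_j=2\pi(j-1)/(m-1)$. Reach the $j$-th value by following a large circle
through the angle $\theta_j$ and then moving radially inwards. Rotating both
$x$ and $z$ by $\theta_j$ preserves the equation, so the roots which meet are
those next to the direction $\theta_j$. Along the circle they have turned by
$\theta_j/m$. They therefore started next to the direction
$\theta_j-\theta_j/m=2\pi(j-1)/m$, and the meridian maps to $\s_j$. An isotopy
of the plane carries these values and tails to real values with standard tails.
Lifting the isotopy to $P_m$ gives $g$.
\end{proof}

\subsection{Two interlaced polygons}

Let $u,v:B_m\to Q$ be homomorphisms. On the circle ${\mathbb R}/m\ZZ$ draw
$v(\s_{p,q})$ as the chord from $p$ to $q$, and $u(\s_{p,q})$ as the chord from
$p+\frac12$ to $q+\frac12$. We call $(u,v)$ \emph{interlaced} if the conditions
of the next lemma hold.

\begin{lemma}\label{chords}
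The following are equivalent, where $1\leq j,k\leq m-1$.
\begin{itemize}
\item[(A)] $u(\s_j)$ commutes with $v(\s_k)$ for $k\neq j,j+1$. For
$j\leq m-2$, moreover, $u(\s_j)$ commutes with $v(\s_{j,j+2})$, and
$u(\s_{j,j+2})$ commutes with $v(\s_{j+1})$.
\item[(B)] Every $u$-chord commutes with every $v$-chord disjoint from it.
\item[(C)] $u(\s_j)$ commutes with $v(\s_k)$ for $k<j$, and $u(\s_{1,j+1})$
commutes with $v(\s_{1,k+1})$ for $k>j$. The same holds after every
simultaneous rotation of the two polygons.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (A). By (\ref{band}), a chord with ends in a subset of $\{1,\dots,m\}$
is a word in the chords joining consecutive elements of that subset. So
$u(\s_j)$ commutes with $v(\s_{p,q})$ whenever $p,q\neq j+1$, and $v(\s_j)$
commutes with $u(\s_{p,q})$ whenever $p,q\neq j$. Two disjoint chords span
intervals in $[1,m+\frac12]$, one of which contains no end of the other. The
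chord of that interval is a word in the sides within it, and each of these
commutes with the other chord. This proves (B).

The pairs of chords in (C) are disjoint, so (B) implies (C).

For $k\geq j+2$ the pair $(\s_j,\s_k)$ is a rotation of
$(\s_{m+1+j-k},\s_1)$. The pairs $(\s_j,\s_{j,j+2})$ and
$(\s_{j,j+2},\s_{j+1})$ are rotations of $(\s_{1,2},\s_{1,3})$ and
$(\s_{1,m-1},\s_{1,m})$. So (C) implies (A).
\end{proof}

\subsection{Adding a variable}

Let $h_0(y)$ be the cubic given by lemma \ref{chain}. Inductively put
$h_n=h_{n-1}+\tau\cdot g(x_n)$, with $g$ as in that lemma and $\tau>0$ small.
If $h_{n-1}$ has the values $a_i$, $i\in I_{n-1}$, then $h_n$ has the values
$a_i+\tau^mb_j$, $(i,j)\in I_n$. They are real and increase with $\prec$. We
define $t_i\in G_n$, $i\in I_n$, as the images of the standard basis of $h_n$.
The large circle is then $\delta_0$.

The $t_i$ do not change if we add a real constant or rescale by a positive
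number. Nor do they change if we perturb the one-variable summands slightly,
keeping their values real. As the values are local coordinates on $P_r^*$, such
perturbations are Zariski dense. So we may assume that $(h_{n-1},g)$ is a
general point of $S_{n-1}\times P_m$.

Write the generators of $G_n$ as a matrix $t_{i,j}$, with rows $i\in I_{n-1}$
and columns $1\leq j\leq m-1$.

\begin{prop}\label{step}
For $n\geq1$ the group $G_n$ is generated by the $t_{i,j}$, with these defining
relations.
\begin{itemize}
\item[(a)] For each row, $\s_j\mapsto t_{i,j}$ defines a homomorphism $R_i$ on
$B_m$.
\item[(b)] The pair $(R_i,R_{i'})$ is interlaced whenever $i'\prec i$.
\item[(c)] For each column, $t_i\mapsto t_{i,j}$ defines a homomorphism $C_j$
on $G_{n-1}$.
\end{itemize}
Moreover, the standard generator of $h_{n-1}+\tau\cdot g$ at $a_i+\tau^mb_j$
maps to $t_{i,j}$ for large $\tau>0$ as well.
\end{prop}

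\begin{proof}
By lemma \ref{vk} we have to decide when a homomorphism $\rho$ on the free
group $\Pi_{h_n}$ is preserved by $\pi_1(S_n^*)$. Consider the triples
\[
(f,g',\tau)\in S_{n-1}^*\times P_m^*\times\CC\quad\text{with}\quad
f+\tau\cdot g'\in S_n^*.
\]
Their map to $S_n^*$ has a section, given by $\tau=1$ and $g'(0)=0$, so it is
onto on fundamental groups. For fixed $(f,g')$ all small $\tau\neq0$ and all
large $\tau$ are allowed. By lemma \ref{nori}, $\pi_1(S_n^*)$ is therefore
generated by three kinds of loops: those of $g$ with $\tau$ small, those of
$\tau$ with $(h_{n-1},g)$ fixed, and those of $h_{n-1}$ with $\tau$ large.

\emph{Loops of $g$.} The values form small clusters $a_i+\tau^mZ(g)$, and each
cluster is braided as $Z(g)$ is. By lemma \ref{vk} for $P_m$, these loops
preserve $\rho$ if and only if (a) holds for the images under $\rho$. Assume
this from now on.

\emph{Loops of $\tau$.} With $s=\tau^m$ the values lie on the real lines
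$z=a_i+sb_j$. For $i'\prec i$ and $k\neq j$, the lines $(i,j)$ and $(i',k)$
cross at
\[
s=(a_i-a_{i'})/(b_k-b_j),
\]
which is positive for $k<j$ and negative for $k>j$. There are no other
crossings with $s\neq0$. All of them are double points, by lemma
\ref{general}\,iii) and the general choice of $(h_{n-1},g)$.

The punctures of the $\tau$-line thus lie at $0$ and on the $2m$ rays on which
$\tau^m$ is real. A small circle around $0$ is a loop of the first kind. As
remaining generators take loops which follow this circle to a ray, follow the
ray to a puncture, and encircle it. Earlier punctures are passed on small half
circles.

Along a ray all values are real, and at a puncture some disjoint pairs of
neighbours cross. The loop around the puncture acts by a full twist on each
pair. It preserves $\rho$ if and only if the two standard generators of each
pair have commuting images. If they do, the half circle, which acts by half
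twists, does not change the image of the standard generator attached to any
line. By induction along the ray we obtain the following condition: whenever
two lines cross on the ray, their standard generators \emph{at the beginning of
the ray} have commuting images.

On the positive ray, the generator of the line $(i,j)$ is $R_i(\s_j)$. Passing
to an adjacent ray turns every cluster through $\pi$. For one of the two
directions, the new standard tails, transported back, are the tails through the
lower half of the cluster. By (\ref{band}) the generator is then the image
under $R_i$ of
\[
(\s_{j-1}\cdots\s_1)^{-1}\s_j(\s_{j-1}\cdots\s_1)=\s_{1,j+1}.
\]
Advancing by two rays turns every cluster through $2\pi$. This conjugates its
generators by $R_i(c)^{\pm1}$, with the same sign for all $i$, and so by
(\ref{rot}) rotates all polygons by one step. The conditions from the $2m$ rays
are therefore exactly those of lemma \ref{chords}\,(C), which is (b). The
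positive ray also gives the last assertion of the proposition.

\emph{Loops of $h_{n-1}$.} Reach large $\tau$ along the positive ray. Given
(b), the images of the standard generators are unchanged. The clusters are now
$\tau^mb_j+Z(h_{n-1})$, and lemma \ref{vk} for $S_{n-1}$ gives (c).
\end{proof}

\begin{prop}\label{affine}
The group $G_n$ is presented by the $t_i$, $i\in I_n$, and relations i)--iii).
\end{prop}

\begin{proof}
We have $G_0=B_3$. By induction we must show that (a)--(c) are equivalent to
i)--iii). Conditions (a) and (c) are the relations i)--iii) within one row or
one column.

For $i'\prec i$ put $u=R_i$, $v=R_{i'}$, $u_j=t_{i,j}$ and $v_j=t_{i',j}$. If
$i,i'$ are not adjacent in $\Gamma_{n-1}$, no edge joins the two rows. If they
are, $u_j$ is adjacent to $v_k$ exactly for $k=j,j+1$. The triangles in these
two rows, ordered by $\prec$, are then
\[
(v_{j+1},v_j,u_j)\quad\text{and}\quad(v_{j+1},u_{j+1},u_j).
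\]
In any group, if $xyx=yxy$, then
\[
xyzx=yzxy\iff[x,yzy^{-1}]=1\iff[z,xyx^{-1}]=1.
\]
So, given the braid relations in rows and columns, iii) for these two triangles
says
\begin{equation}\label{tri}
[u_j,v(\s_{j,j+2})]=1,\qquad[v_{j+1},u(\s_{j,j+2})]=1.
\end{equation}
Hence i)--iii) imply condition (A) for adjacent rows. Rows which are not
adjacent commute by i). This proves (b).

Conversely assume (a)--(c). Condition (A) gives i) for $u_j,v_k$ with
$k\neq j,j+1$, and it gives (\ref{tri}) for all $i'\prec i$. So iii) holds for
triangles in two rows. By (\ref{band}), $\s_{j,j+2}$ conjugates $\s_j$ into
$\s_{j+1}$. Thus $v(\s_{j,j+2})$ conjugates the pair $(v_j,u_j)$ into
$(v_{j+1},u_j)$. By (c) the latter pair satisfies ii) if $i,i'$ are adjacent,
and i) if not.

There remain the triangles in three rows $i''\prec i'\prec i$. These rows form
a triangle of $\Gamma_{n-1}$, and the columns are $(j,j,j)$, $(j+1,j,j)$ or
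$(j+1,j+1,j)$. The first case is contained in (c). By (\ref{tri}) the other two
triples are conjugate to triples in a single column, by means of
$R_{i''}(\s_{j,j+2})$ and $R_i(\s_{j,j+2})$ respectively.
\end{proof}

\subsection{Symmetries of the generators}

Let $\zeta_0$ be the substitution which multiplies $y$ by
$\exp(-2\pi\sqrt{-1}/3)$. For $k\geq1$ let $\zeta_k$ multiply $x_k$ by
$\exp(-2\pi\sqrt{-1}/m)$. These substitutions act on $S_n$, $T_n$ and $U_n$,
and fix the base point and $\delta_0$. Put $\one=(1,\dots,1)$ and
$\zeta^{i-\one}=\prod_k\zeta_k^{i_k-1}$.

\begin{lemma}\label{symm}
\begin{enumerate}
\item $t_i=\zeta^{i-\one}(t_\one)$ for all $i\in I_n$.
\item For small $\eps>0$ the ray meridian of $h_{n-1}+x_n^m-m\eps x_n$ maps to
$t_\one$.
\item For $1\leq\kappa\leq n$, the homomorphism $B_m\to G_n$ induced by
$p\mapsto y^3+p(x_\kappa)+\sum_{k\neq0,\kappa}x_k^m$ sends $\s_j$ to
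$\prod_{i_\kappa=j}t_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a loop of polynomials $p\in P_m$ with distinct roots, form the loop
$h_{n-1}+a_i+\tau\cdot p$ with $\tau>0$ small. Join it to the base point by
$h_{n-1}+x_n^m+z$, where $z$ runs along the standard tail of $a_i$. This
defines a homomorphism $B_m\to G_n$. It sends $\s_j$ to $t_{i,j}$, so it is
$R_i$. The joining path is fixed by $\zeta_n$, so $R_i$ commutes with
$\zeta_n$.

Exchange the roles of the summands and use $\tau\cdot f+g+b_j$ for a loop of
$f\in S_{n-1}-D_{n-1}$. This gives a homomorphism $G_{n-1}\to G_n$ which
commutes with $\zeta_0,\dots,\zeta_{n-1}$. Since
$\tau\cdot h_{n-1}+g=\tau\cdot(h_{n-1}+\tau^{-1}\cdot g)$, the last assertion
of proposition \ref{step} shows that it is $C_j$.

In one variable the substitution rotates the roots and takes $\s_j$ to
$\s_{j+1}$. So i) follows by induction on $n$. The loop in ii) is
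$R_\one(\s_1)$ by lemma \ref{chain}.

For $\kappa=n$, the image of $\s_j$ in iii) is by construction the image under
$C_j$ of the large circle, which is $\prod_it_{i,j}$. In the same way, adding
$x_n^m$ sends $t_i\in G_{n-1}$ to $R_i(c)=t_{i,m-1}\cdots t_{i,1}$. This gives
iii) for $\kappa<n$ by induction.
\end{proof}

\section{Asymptotes}\label{asymptotes}

Let $n\geq1$. Thanks to the symmetries we need to understand only one meridian
of $U_n-T_n$. Normalise $h=h_{n-1}$ so that its values lie in $(0,1]$ and the
largest is $1$. Write $x=x_n$ and $x'=(x_1,\dots,x_{n-1})$, and let
$H(y,x',w)=w\cdot h$ be the homogenisation of $h$. For a small fixed $\eps>0$
and $|\lambda|\leq2$ consider
\[
f_\lambda\;=\;H(y,x',1+\lambda x)+x^m-m\eps x\;\in\;V_n.
\]
As an element of $V_{n-1}$ we have $f_\lambda^\infty=\lambda\cdot h+1$. So
$f_\lambda\in T_n$ unless $a\lambda^m=1$ for some $a\in Z(h)$.

Put $w=1+\lambda x$. A critical point of $f_\lambda$ with $w=0$ would have
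$y=0$, $x'=0$ and $x^{m-1}=\eps$, which is impossible for small $\eps$. Where
$w\neq0$, use the coordinates $(y/w^d,x'/w,x)$. In them
$f_\lambda=w^mh+x^m-m\eps x$. The critical points therefore correspond, with
multiplicities, to the pairs $(a,x)$ with $a\in Z(h)$ and
\begin{equation}\label{crit}
x^{m-1}=\eps+a\lambda(1+\lambda x)^{m-1}.
\end{equation}
The associated value is
\begin{equation}\label{val}
z=a(1+\lambda x)^m-x^m+m\eps x=a(1+\lambda x)^{m-1}+(m-1)\eps x.
\end{equation}

\begin{lemma}\label{escape}
For $0\leq\lambda<1$ the polynomial $f_\lambda$ has a simple real value
$z_+(\lambda)$ with larger real part than all other values. At $\lambda=1$ the
function $z_+$ has a pole of order $m-1$, while the other $\mu-1$ values are
holomorphic and distinct.
\end{lemma}

\begin{proof}
On $r>0$ the function $\psi(r)=\eps r^{1-m}+\lambda(\lambda+1/r)^{m-1}$ has
negative derivative and falls from $\infty$ to $\lambda^m<1$. Let $\xi$ be the
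point with $\psi(\xi)=1$. Then $(1,\xi)$ is a simple solution of (\ref{crit}).
Every solution $(a,x)$ satisfies $\psi(|x|)\geq1$, hence $|x|\leq\xi$. By
(\ref{val}),
\[
\re z\;\leq\;a(1+\lambda\xi)^{m-1}+(m-1)\eps\re x\;\leq\;
(1+\lambda\xi)^{m-1}+(m-1)\eps\xi\;=:\;z_+,
\]
with equality only for $(a,x)=(1,\xi)$.

The leading coefficient of (\ref{crit}) is $1-a\lambda^m$. At $\lambda=1$ it
vanishes only for $a=1$, and then to first order, while the next coefficient is
nonzero. So exactly one solution is unbounded, necessarily $\xi$, and it has a
simple pole. By (\ref{val}) the pole of $z_+$ has order $m-1$.

For $\lambda=1$ and $\eps=0$ the remaining solutions are $x=r/(1-r)$ with
$r^{m-1}=a$ and $r\neq1$. They are simple and pairwise distinct, also for
different $a$. Their values have the distinct derivatives
$\partial z/\partial\eps=mx$. So these values are distinct for small $\eps>0$.
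\end{proof}

\begin{prop}\label{meridian}
There is a meridian $\alpha\in\pi_1(T_n-D_n)$ of $U_n-T_n$ which maps to the
element $t_\one$ of $\pi_1(U_{n-1})$, and for which the commutators
$[\alpha,g]$, $g\in G_n$, have the same normal closure in $G_n$ as
$[t_\one,(t_\one^{-1}\delta_0)^{m-1}]$.
\end{prop}

\begin{proof}
Choose $R>0$ large and then $\eta>0$ small. For $|\lambda-1|\leq\eta$ the
$\mu-1$ bounded values are then distinct and lie in $|z|<R$, while $|z_+|>R$.

The disc $f_\lambda+R$, $|\lambda-1|\leq\eta$, lies in $U_n$. The only thing
left to check is that the homogenisation $F$ of $f_1+R$ has no critical point
with $x_0=0$ other than the origin. On $x_0=0$ we have
$\partial F/\partial x_n-\partial F/\partial x_0=mx_n^{m-1}$. So such a point
has $x_n=0$, and then $y=0$ and $x'=0$.

Let $\alpha$ be the boundary of this disc, with the following tail. Increase
$\lambda$ from $0$ to $1-\eta$, keeping $z$ at the base point. Then move $z$ to
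$R$, passing above $z_+$. Under $f\mapsto f^\infty$ we obtain the family
$\lambda\cdot h+1=\lambda\cdot(h+\lambda^{-m})$. Here $\lambda^{-m}$ descends
the real axis and encircles $1$ once. So the disc is transversal to $U_n-T_n$,
and $\alpha$ maps to the ray meridian $t_\one$ of $h$.

The ray meridian of $f_0$ is $t_\one\in G_n$ by lemma \ref{symm}\,ii), and the
large circle is $\delta_0$. By lemma \ref{escape} both loops vary continuously
for $0\leq\lambda\leq1-\eta$, even if other values collide. In the fibre at
$\lambda=1-\eta$, the meridian of $z_+$ is therefore $t_\one$, and the circle
$|z|=R$ is $\omega=\delta_0t_\one^{-1}$.

By lemma \ref{vk} and proposition \ref{reduce}, $G_n$ is generated by $t_\one$
and the loops of this fibre within $|z|\leq R$. The latter commute with
$\alpha$, since the bounded values stay distinct over the whole disc. As
$\lambda$ circles $1$, the value $z_+$ travels $m-1$ times around $|z|\leq R$
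and drags its tail along. So $\alpha$ acts on $t_\one$ as conjugation by
$\omega^{\pm(m-1)}$. The normal closure in question is thus that of
$[t_\one,\omega^{m-1}]$. Conjugation by $t_\one^{-1}$ gives the stated form.
\end{proof}

\section{The moduli quotient}\label{quotient}

It remains to express the orbit loops of $\cG$ in the generators. We follow
\cite[\S6]{weier}. The polynomials $y^3+\sum_{\kappa=0}^na_\kappa x_\kappa^m$
with all $a_\kappa\neq0$ form a torus in $U_n'$ through the base point.

\begin{lemma}\label{torus}
The loop on which $a_\kappa$ runs once around the unit circle, all other
coefficients being $1$, represents $\delta_\kappa$ in $\pi_1(U_n)$.
\end{lemma}

\begin{proof}
For $\kappa=0$ this loop is the large circle. For $\kappa\geq1$ let $Y$ be the
space of forms of degree $m$ in $x_0,x_\kappa$ without multiple factors. Let
$\gamma_0,\gamma_\kappa$ be the two coefficient loops at $x_0^m+x_\kappa^m$.
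Then $\gamma_0=\s_{m-1}\cdots\s_1$, and the scalar loop $\gamma_\kappa\gamma_0$
generates the kernel of $\pi_1(Y)\to\pi_1(Y/\CC^*)$. By theorem \ref{sphere}
the word $\s_1\cdots\s_{m-1}\s_{m-1}\cdots\s_1$ is a power of this loop. The
discriminant of binary forms has degree $2m-2$, so it has winding number $2m-2$
along both. Hence they are equal, and $\gamma_\kappa=\s_1\cdots\s_{m-1}$. Now
map $Y$ to $U_n$ by adding $y^3+\sum_{k\neq0,\kappa}x_k^m$, and apply lemma
\ref{symm}\,iii).
\end{proof}

\begin{prop}\label{orbit}
For even $d$, the group $\pi_1(\cM_{n,d})$ is the quotient of $\pi_1(U_n)$ by
the relations v) and vi).
\end{prop}

\begin{proof}
The substitution $y\mapsto y-p_1/3$ shows that $U_n$ is the product of $U_n'$
with a vector space. The group $\cG$ is connected, so there is an exact
sequence
\[
\pi_1(\cG)\to\pi_1(U_n')\to\pi_1(\cM_{n,d})\to1.
\]
As $\cG$ is a quotient of $\CC^*\times\GL_{n+1}$ by a connected subgroup,
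$\pi_1(\cG)$ is generated by the unit circles in $\CC^*$ and in the first
diagonal entry of $\GL_{n+1}$. Both orbits of the base point lie in the torus.
On the first every $a_\kappa$ turns six times. On the second $a_0$ turns $3d$
times and the other coefficients are fixed. Lemma \ref{torus} identifies these
loops with $\delta_0^6\cdots\delta_n^6$ and $\delta_0^{3d}$.
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of theorems \ref{complement} and \ref{moduli}]
We prove theorem \ref{complement} by induction on $n$, with the generators
$t_i$ of section \ref{sums}. For $n=0$ we have $\pi_1(U_0)=G_0=B_3$.

Let $n\geq1$ and take $\alpha$ from proposition \ref{meridian}. For
$i\in I_{n-1}$ put $\alpha_i=\zeta^{i-\one}(\alpha)$. The map
$f\mapsto f^\infty$ commutes with $\zeta_0,\dots,\zeta_{n-1}$. So by lemma
\ref{symm}\,i) the meridians $\alpha_i$ map to the elements $t_i$ of
$\pi_1(U_{n-1})$, and these generate by induction. Lemma \ref{fill} and
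proposition \ref{meridian} now show that $\pi_1(U_n)$ is the quotient of $G_n$
by the relations iv) for the generators $\zeta^{i-\one}(t_\one)=t_{i,1}$.
Applying powers of $\zeta_n$, we see that the other relations iv) hold in
$\pi_1(U_n)$ as well. By proposition \ref{affine}, $G_n$ is presented by
i)--iii). This proves theorem \ref{complement}.

Theorem \ref{moduli} follows by proposition \ref{orbit}.
\end{proof}

\subsection{Small invariants}

\paragraph{Elliptic curves.}
For $n=0$ relation vi) follows from v), since $d$ is even. We obtain
$\langle t_1,t_2\mid t_1t_2t_1=t_2t_1t_2,\ (t_2t_1)^6=1\rangle
\cong\operatorname{SL}_2\ZZ$.

\paragraph{Rational elliptic surfaces.}
The proof shows that iv) is needed only when $i_n=1$. For $n=1$ and $d=2$ there
are thus ten generators, subject to i)--iii), to
$[t,(t^{-1}\delta_0)^5]=1$ for $t=t_{1,1}$ and $t=t_{2,1}$, and to
$\delta_0^6=\delta_1^6=1$.

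\end{document}
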